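\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\bCh}{\overline{\rm Ch}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\id}{{\rm id}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Steenrod Operations for Singular Schemes\\[1ex]
in Mixed and Positive Characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section*{Introduction}

Let $p$ be a prime, and let $\Ch_*(X)$ denote the Chow group modulo $p$ of a noetherian scheme $X$. If $X$ is a variety over a field of characteristic different from $p$, this group carries Steenrod operations
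\[S^i: \Ch_n(X) \ra \Ch_{n-i(p-1)}(X), \quad i \ge 0.\]
They measure how a cycle $Z$ gives rise to a cycle $Z^p$ on $X^p$ which is invariant under cyclic permutation (see \cite{Br}). This construction needs a ground field, and it needs $p$ to be invertible.

In this paper, we consider the problem of constructing the operations when these assumptions fail, in particular on singular arithmetic schemes. We solve it in the following two situations. Let $w$ be the multiplicative characteristic class with $w(L)=1+c_1(L)^{p-1}$ for line bundles $L$, and put $S:=\sum_i S^i$.

\medskip

{\bf Theorem A} (Mixed characteristic). Let $B$ be the spectrum of a Dedekind domain of characteristic $0$ with perfect residue fields, for instance of $\ZZ$ or $\ZZ_p$. On the Chow groups modulo $p$ of all quasi-projective $B$-schemes, there are additive operations $S^i$ with $S^0=\id$ and with the following properties.\\
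(a) $S\circ f_*=f_*\circ S$ for every proper morphism $f$.\\
(b) $S\circ f^*=w(-T_f)\cdot f^*\circ S$ if $f$ is smooth or a regular closed immersion. Here, $T_f$ is the virtual tangent bundle.\\
(c) $S(c_1(L)\cdot \alpha)=(c_1(L)+c_1(L)^p)\cdot S(\alpha)$ for every line bundle $L$.\\
(d) $S[X]=w(-T_{X/B})\cdot [X]$ if $X$ is integral and a local complete intersection over $B$, for instance if $X$ is integral and regular.

\medskip

An $\FF_p$-scheme is called $F$-finite if its Frobenius morphism is finite. The next theorem involves neither a ground field nor an embedding into a regular scheme.

\medskip

{\bf Theorem B} (Positive characteristic). On the Chow groups modulo $p$ of all separated $F$-finite noetherian $\FF_p$-schemes, there are additive operations $S^i$ with $S^0=\id$ which satisfy (a), (b) and (c). If $X$ is integral and regular, then $S[X]=w(-T_X)\cdot[X]$, where $T_X$ is dual to the sheaf of absolute differentials.

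\medskip

Both theorems together yield the following formula. We write $T_X$ for $T_{X/B}$ in the situation of Theorem A.

\medskip

{\bf Theorem C} (Degree formula). In either situation, let $f:X\ra Y$ be a proper surjective morphism between regular integral schemes. Then
\[f_*\big(w(-T_X)\cdot[X]\big)=\deg(f)\; w(-T_Y)\cdot[Y] \quad {\rm in}\quad \Ch_*(Y),\]
where $\deg(f):=0$ if $f$ is not generically finite.

\medskip

The operations are given by one formula on cycles (see section 2). We replace $X^p$ by the scheme $J(X)$ of morphisms $\mu_p\ra X$, on which $\mu_p$ acts by translation. It is a twisted form of $X^p$ where $p$ is invertible, and a jet scheme in characteristic $p$. Its fixed scheme is $X$. A subvariety $Z$ of $X$ determines a stable subscheme $Z^{[p]}$ of $J(X)$, and $S[Z]$ is read off from the localization of $[Z^{[p]}]$ at $X$.

There are three obstacles to proving that this works. First, jet schemes of singular schemes have components of excessive dimension. These turn out to be irrelevant, since a subvariety of $J(X)$ contributes only if it is stable under $\mu_p$, and stable subvarieties are small (see Lemma 2.2). Second, $J$ does not preserve proper morphisms. We get around this by a compactification which has no fixed points at infinity (see section 3). Third, in mixed characteristic a divisor may have both horizontal and vertical components, and their $p$-th powers have different dimensions. The discrepancy is exactly an Euler class, even along wildly ramified components (see Proposition 4.2).

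For varieties over a field, the existence of Steenrod operations is known. If $p$ is invertible, it is due to Voevodsky \cite{Vo} and Brosnan \cite{Br}; see also \cite{EKM} for $p=2$. The idea of localizing an equivariant $p$-th power at the diagonal is taken from Brosnan's construction. In characteristic $p$, Haution \cite{Ha} constructed the first Steenrod square. Primozic \cite{Pr} obtained all operations for smooth varieties, and Annala and Elmanto \cite{AE} also treated singular varieties. Both use motivic homotopy theory. Recently, Bachmann and Hopkins \cite{BH} determined the motivic Steenrod algebra at the characteristic and proved the Hopkins--Morel isomorphism over arbitrary bases. It may be possible to extract operations as in Theorem A from their work, but we know of no such statement in the literature.

To our knowledge, the new points here are the case of singular schemes in mixed characteristic, the case of arbitrary $F$-finite schemes, and the formula on cycles at the characteristic. Our proofs use only classical intersection theory. We do not prove the Adem relations, we do not compare our operations with the motivic ones, and we do not treat bases of higher dimension in mixed characteristic.

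\bigskip

{\bf Notations}. We treat two cases simultaneously.

In {\em case (I)}, schemes are separated, noetherian and $F$-finite over $\FF_p$, and $\delta(x):=\log_p[k(x):k(x)^p]$. By Kunz \cite{Ku}, these schemes are excellent and $\delta$ is a dimension function.

In {\em case (II)}, schemes are quasi-projective over $B$ as in Theorem A. For a point $x$ over $b\in B$, we let $\delta(x)$ be the transcendence degree of $k(x)/k(b)$, increased by $1$ if $b$ is the generic point. These schemes are excellent, too.

``Dimension'' always refers to $\delta$. A subvariety is an integral closed subscheme $Z$. We put $\eps(Z):=1$ if we are in case (II) and $Z$ dominates $B$, and then call $Z$ horizontal. Otherwise we put $\eps(Z):=0$. We set
\[d(Z):=p\,\delta(Z)-(p-1)\,\eps(Z).\]
Note that $d(Z')<d(Z)$ for every proper subvariety $Z'$ of $Z$.

An integral scheme is called {\em good} if it is regular in case (I), and if it is smooth over $B$ or over a closed point of $B$ in case (II). Its tangent bundle is taken over that base. Every integral scheme has a dense open subscheme which is good.

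For intersection theory in this generality, we refer to \cite{St} and \cite[\S 20.1]{Fu}. If $s$ is a section of a vector bundle $E$, then $e(E,s)$ denotes the localized top Chern class (see \cite[\S 14.1]{Fu}). It takes values in the Chow group of the zero scheme of $s$. These operators commute with each other, with proper push-forward and with flat pull-back, and they are multiplicative in direct sums.

\bigskip

\section*{\S 1 Equivariant Chow Groups for $\mu_p$}

Let $G:=\mu_p$, considered over $\FF_p$ or over $B$. In this section, we prove a localization theorem for $G$ (see Proposition 1.2) and show that only stable subvarieties matter for it (see Lemma 1.3).

In both cases, a $G$-scheme $Y$ is covered by stable affine open subschemes, and their rings are $\ZZ/p$-graded. The fixed scheme $Y^G$ is defined by the ideal generated by the homogeneous elements of non-zero degree. Following Totaro and Edidin--Graham \cite{EG}, we let $G$ act on $U_N:=\AA^N\setminus\{0\}$ by scaling and put
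\[Y_N:=(Y\times U_N)/G,\qquad \Ch^G_n(Y):=\Ch_{n+N}(Y_N)\quad (N\gg 0).\]
All the usual operations carry over to these groups. Let $t$ be the first Chern class of the standard character $\chi$, and put
\[\tau:=-t^{p-1}.\]
If $G$ acts trivially, then $\Ch^G_*(Y)=\Ch_*(Y)[t]$. We write $\rho$ for the sum of the $p-1$ non-trivial characters. For a vector bundle $E$ of rank $r$ with trivial action, the identity $\prod_{j\ne0}(x+jt)=x^{p-1}+\tau$ gives the Euler class
\begin{equation}
e(E\otimes\rho)=\sum_j w_j(E)\,\tau^{r-j},
\end{equation}
where $w_j$ is the component of $w$ of degree $j(p-1)$. This class is invertible once $t$ is inverted.

\medskip

{\bf Lemma 1.1}. Let $Y$ be the union of stable open subschemes $Y_1,\ldots,Y_r$. Let $L_a$ be an equivariant line bundle on $Y$ which is trivial on $Y_a$. Then $c_1(L_1)\cdots c_1(L_r)$ annihilates $\Ch^G_*(Y)$.

{\bf Proof}. By the localization sequence, $c_1(L_1)\cdot\alpha$ comes from the complement of $Y_1$. Now use induction on $r$.

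\medskip

{\bf Proposition 1.2}. The inclusion $i:Y^G\ra Y$ induces an isomorphism
\[i_*:\Ch_*(Y^G)[t^{\pm1}]\ra\Ch^G_*(Y)[t^{-1}].\]

{\bf Proof}. The complement of $Y^G$ is covered by stable open subschemes on which a homogeneous function of non-zero degree is invertible. On each of them, a non-trivial power of $\chi$ is trivial. So $t$ acts nilpotently on the complement by Lemma 1.1, and $i_*$ is surjective.

Let $I$ be the ideal of $Y^G$, and let $C$ be the normal cone. The composition of $i_*$ with the specialization map $\Ch_*^G(Y)\ra\Ch_*^G(C)$ is push-forward along the zero section. It suffices to find a left inverse for the latter.

Let $q:\PP(C\oplus1)\ra Y^G$ be the projective completion, and let $\xi:=c_1(\cO(1))$. The module $I/I^2$ is locally generated by homogeneous elements of non-zero degree. Hence $\cO(1)$ is locally on $\PP(C)$ isomorphic to a non-trivial character. By Lemma 1.1, the class $\eta:=(\xi^{p-1}+\tau)^M$ annihilates $\Ch^G_*(\PP(C))$ for large $M$. So the map
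\[\alpha\mapsto\tau^{-M}q_*(\eta\cdot\bar\alpha),\]
where $\bar\alpha$ is any extension of $\alpha\in\Ch_*^G(C)$ to $\PP(C\oplus 1)$, is well defined. It is a left inverse because $\xi$ vanishes on the zero section.

\medskip

We denote the inverse of $i_*$ by $\loc$. It commutes with proper push-forward, with restriction to stable open subschemes and with the operators $e(E,s)$, since $i_*$ does. If $i$ is a regular immersion whose normal bundle is of the form $E\otimes\rho$, the self-intersection formula gives
\begin{equation}
\loc=e(E\otimes\rho)^{-1}\cdot i^*.
\end{equation}

A class in $\Ch^G_n(Y)$ is called {\em induced} if it is a push-forward along $Y\times U_N\ra Y_N$. Induced classes are annihilated by $t$, and hence by $\loc$. They are preserved by proper push-forward, by flat pull-back and by the operators $e(E,s)$. An induced class on a stable open subscheme extends to an induced class on $Y$. We write $\bCh_n(Y)$ for the quotient of $\Ch^G_n(Y)$ by the induced classes, and $\equiv$ for equality in this quotient.

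A subvariety is called {\em stable} if it is stable under $G$ as a scheme. In characteristic $p$ this is a real condition, although $G$ acts trivially on the underlying space.

\medskip

{\bf Lemma 1.3}. Let $Y$ be a $G$-scheme and $n\in\ZZ$.\\
(a) Let $\Omega\subseteq Y$ be a stable open subscheme which meets every stable subvariety of dimension at least $n$. Then $\bCh_n(Y)\ra\bCh_n(\Omega)$ is injective.\\
(b) If all stable subvarieties have dimension at most $n$, then $\bCh_n(Y)$ is generated by the classes of those of dimension $n$.

{\bf Proof}. Let $W\subseteq Y_N$ be a subvariety of dimension $n+N$, with function field $K$. Its preimage $\tilde W\subseteq Y\times U_N$ is a $G$-torsor over $W$. The generic fibre is $\Spec\, K[x]/(x^p-a)$ for some $a\in K^\times$.

If $a$ is a $p$-th power in $K$, the torsor has a rational section. The closure of this section maps birationally onto $W$, so $[W]$ is induced. Otherwise $x^p-a$ is irreducible, and $\tilde W$ is integral. Its schematic image in $Y$ is then a stable subvariety $W'$ with $\tilde W\subseteq W'\times U_N$. Thus $\delta(W')\ge n$, and equality implies $[W]=[W']$. This proves (b).

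A class in the kernel in (a) is, up to induced classes, a combination of subvarieties $W$ which do not meet $\Omega_N$. If such a $W$ were not induced, then $W'$ would not meet $\Omega$. This contradicts the hypothesis.

\bigskip

\section*{\S 2 The $p$-th Power of a Subvariety}

In this section, we define the operations on cycles. Let $J(X)$ be the scheme representing the functor $T\mapsto X(T\times G)$, where products are taken over $\FF_p$ or $B$. The group $G$ acts on $J(X)$ by translation, and $J(X)^G=X$ is the scheme of constant maps. Let $\ev:J(X)\ra X$ be evaluation at $1\in G$.

In case (II), $J(X)$ is the Weil restriction of $X\times G$ along $G\ra B$. It is quasi-projective by \cite[Proposition A.5.8]{CGP}.

In case (I), let first $X=\Spec(A)$. The ring of $J(X)$ is generated by the coefficients $a_j$ of the universal homomorphism
\[a\mapsto\sum_{j=0}^{p-1}a_ju^j,\qquad u^p=1.\]
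This homomorphism sends $a^p$ to the constant $\ev(a)^p$. Since $A$ is finite over $A^p$, the morphism $\ev$ is of finite type. For general $X$, these affine schemes glue because $T\times G$ and $T$ have the same underlying space. So $J(X)$ is again noetherian and $F$-finite.

The functor $J$ preserves fibred products, open and closed immersions, and smooth morphisms.

\medskip

{\bf Lemma 2.1}. Let $Z$ be good. Then $J(Z)$ is reduced and of pure dimension $d(Z)$. The subscheme $Z$ is regularly immersed with normal bundle $T_Z\otimes\rho$. For every dense open $U\subseteq Z$, the subscheme $J(U)$ is dense in $J(Z)$. If the function field of $Z$ has characteristic $p$, then $J(Z)$ is integral.

{\bf Proof}. Suppose that the function field has characteristic $p$. This includes vertical $Z$ over a perfect residue field of characteristic $p$, for which the two definitions of $J(Z)$ agree. Locally, $Z=\Spec(A)$ has a $p$-basis $y_1,\ldots,y_r$ with $r=\delta(Z)$ (see \cite{KN}). A homomorphism $A\ra R[u]/(u^p-1)$ lifting a given homomorphism $A\ra R$ is prescribed on $A^p$, and the lifts of the $y_a$ can be chosen freely. So $J(Z)$ is locally an affine space of rank $(p-1)r$ over $Z$.

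In the remaining cases, $J(Z)$ is smooth over $B$ or over a closed point of $B$. Its generic fibre over that base is a twisted form of the $p$-fold product of the generic fibre of $Z$. This gives the assertions on dimension and density.

In all cases, the first-order deformations of a constant map form the bundle $T_Z\otimes\cO(G)=T_Z\oplus(T_Z\otimes\rho)$. This gives the normal bundle.

\medskip

For any integral scheme $Z$, we define $Z^{[p]}\subseteq J(Z)$ as the schematic closure of $J(Z^\circ)$, where $Z^\circ\subseteq Z$ is a good dense open subscheme. It does not depend on $Z^\circ$. It is a reduced stable subscheme of pure dimension $d(Z)$. The following observation is the basis of all later proofs.

\medskip

{\bf Lemma 2.2}. Let $W\subseteq J(X)$ be a stable subvariety, and let $Z$ be the closure of $\ev(W)$. Then $W\subseteq Z^{[p]}$, and $W$ meets $J(U)$ for every open $U\subseteq X$ which meets $Z$. In particular, $\delta(W)\le d(Z)$.

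{\bf Proof}. Since $W$ is stable, the universal map $W\times G\ra X$ is the composition of the action $W\times G\ra W$ with $\ev$. So it factors through $Z$, which means $W\subseteq J(Z)$.

Let $\omega$ be the generic point of $W$. The points of $G_{k(\omega)}$ are the generic points of $W\times G$. The action is flat, so it maps them to $\omega$. Hence the universal map sends all of $G_{k(\omega)}$ to the generic point of $Z$. Thus $\omega$ lies in $J(U)$ and in $J(Z^\circ)$.

\medskip

{\bf Corollary 2.3}. Let $n\in\ZZ$.\\
(a) Let $U_1,\ldots,U_r$ be disjoint open subschemes of $X$ whose union is dense. Suppose that $d(Z)<n$ for every subvariety $Z$ which is not an irreducible component of $X$. Then $\bCh_n(J(X))\ra\bigoplus_a\bCh_n(J(U_a))$ is injective.\\
(b) Let $X$ be irreducible and $Z:=X_{\rm red}$. Then $\bCh_n(J(X))=0$ for $n>d(Z)$. If $Z^{[p]}$ is integral, then $\bCh_{d(Z)}(J(X))$ is generated by $[Z^{[p]}]$.

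{\bf Proof}. Combine Lemmas 1.3 and 2.2.

\medskip

For an integral scheme $Z$, we now put
\[\Phi(Z):=\tau^{-\eps(Z)}\,\loc\,[Z^{[p]}]\ \in\ \Ch_*(Z)[t^{\pm1}].\]
This element is homogeneous of degree $p\,\delta(Z)$, where $t$ has degree $-1$. The automorphisms of $G$ act on $J(Z)$. They preserve $Z^{[p]}$, they fix $Z$, and they multiply $t$ by the elements of $\FF_p^\times$. So only powers of $\tau$ occur in $\Phi(Z)$. We define classes $S^i[Z]\in\Ch_{\delta(Z)-i(p-1)}(Z)$ by
\begin{equation}
\Phi(Z)=\sum_{i\ge0}S^i[Z]\;\tau^{-\delta(Z)-i}.
\end{equation}
By push-forward and linearity, we extend $\Phi$ and $S^i$ to cycles on arbitrary schemes. They commute with restriction to open subschemes.

If $Z$ is good, then (1), (2) and Lemma 2.1 give
\begin{equation}
S[Z]=w(-T_Z)\cdot[Z].
\end{equation}
Restricting to $Z^\circ$ shows that $S^0[Z]=[Z]$ for every $Z$. We call $[Z]\,\tau^{-\delta(Z)}$ the {\em leading term} of $\Phi(Z)$.

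\bigskip

\section*{\S 3 Proper Push-Forward}

The aim of this section is to show that $\Phi$ commutes with proper push-forward of cycles. In characteristic $p$, the scheme $J(\PP^m)$ is not proper. We begin by compactifying it.

\medskip

{\bf Lemma 3.1}. There is a projective $G$-scheme $Q$ over $\FF_p$, respectively over $B$, which contains $J(\PP^m)$ as a stable open subscheme and satisfies $Q^G=\PP^m$.

{\bf Proof}. Let $Q(T)$ be the set of quotient modules of $\cO_{T\times G}^{m+1}$ which are locally free of rank $p$ over $T$. This is a closed subscheme of a Grassmannian, and $G$ acts on it by translation. The quotients which are invertible $\cO_{T\times G}$-modules form an open subscheme, namely $J(\PP^m)$.

A fixed point over a field $k$ gives a $\ZZ/p$-graded module of dimension $p$ over $k[u]/(u^p-1)$. Since $u$ is a homogeneous unit of degree $1$, this module is free of rank one. So $Q^G$ is contained in $J(\PP^m)$.

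\medskip

{\bf Proposition 3.2}. Let $f:Z'\ra Z$ be a proper surjective morphism of integral schemes. Then $f_*\Phi(Z')=\deg(f)\,\Phi(Z)$.

{\bf Proof}. By Chow's lemma, there is a birational morphism $Z''\ra Z'$ such that $Z''$ is a closed subscheme of $\PP^m\times Z$, and hence also of $\PP^m\times Z'$. So we may assume that $Z'$ is closed in $\PP^m\times Z$.

Let $\bar Z$ be the schematic closure of $Z'^{[p]}$ in $Q\times J(Z)$. By Lemma 3.1, the open subscheme $J(\PP^m\times Z)$ contains all fixed points. Hence $\loc[\bar Z]=\loc[Z'^{[p]}]$. The projection $\pr:Q\times J(Z)\ra J(Z)$ is proper, so
\[f_*\,\loc[Z'^{[p]}]=\loc\,\pr_*[\bar Z].\]
Since $\eps(Z')=\eps(Z)$, it suffices to prove
\[\pr_*[\bar Z]\equiv\deg(f)\,[Z^{[p]}]\quad{\rm in}\quad\bCh_{d(Z')}(J(Z)).\]
If $\delta(Z')>\delta(Z)$, this group vanishes by Corollary 2.3(b). So let $f$ be generically finite.

Suppose that the function field of $Z$ has characteristic $p$. Then $Z^{[p]}$ is integral, and Corollary 2.3(b) gives $\pr_*[\bar Z]\equiv c\,[Z^{[p]}]$ for some $c\in\FF_p$. Thus $f_*\Phi(Z')=c\,\Phi(Z)$. Comparing leading terms, we find $c=\deg(f)$.

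Otherwise, choose a good dense open $U\subseteq Z$ on which $p$ is invertible, such that $U':=f^{-1}(U)$ is good and finite locally free over $U$. \'Etale locally on the base, the morphism $J(U')\ra J(U)$ is the $p$-fold product of $U'\ra U$. So it is finite locally free of degree $\deg(f)^p$. In particular, $J(U')$ is closed in $Q\times J(U)$, and therefore it is the part of $\bar Z$ over $J(U)$. The required congruence thus holds on $J(U)$, by Fermat's little theorem. It holds on $J(Z)$ by Corollary 2.3(a).

\bigskip

\section*{\S 4 Cartier Divisors}

In this section, we compute $\Phi$ on a Cartier divisor. Let $s$ be a section of a line bundle $L$ on $X$, with zero scheme $D$. We pull $L$ back along the universal map $J(X)\times G\ra X$ and push it forward to $J(X)$. This gives an equivariant bundle $\cL$ of rank $p$, with an invariant section whose zero scheme is $J(D)$. We write
\[E(s):\Ch^G_n(J(X))\ra\Ch^G_{n-p}(J(D))\]
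for its localized top Chern class. The same construction applies to sections of vector bundles, and in particular to tuples of functions.

On the fixed scheme $X$, the bundle $\cL$ is $L\oplus(L\otimes\rho)$ and the section is $(s,0)$. Hence
\begin{equation}
\loc\big(E(s)\beta\big)=\big(\tau+c_1(L)^{p-1}\big)\;D\cdot\loc(\beta)\quad{\rm in}\quad\Ch_*(D)[t^{\pm1}].
\end{equation}

\medskip

{\bf Lemma 4.1}. Let $U$ be good. Let $z$ be a non-zero function whose zero scheme $V$ is good, with $\eps(V)=\eps(U)$. For $m\ge1$, let $V_m$ be the zero scheme of $z^m$. Then
\[E(z^m)[J(U)]\equiv m\,[J(V)]\quad{\rm in}\quad\bCh_{d(V)}(J(V_m)).\]

{\bf Proof}. In case (II), let $T$ be the base over which $U$ and $V$ are smooth. The morphism $z:U\ra\AA^1_T$ is smooth along $V$. By smooth pull-back, we may thus assume that $U=\AA^1_T$ and $V=T$.

Now $J(V)$ is integral in both cases. By Corollary 2.3(b), the left side is congruent to $c\,[J(V)]$ for some $c\in\FF_p$. Applying (5) and comparing leading terms gives $c=m$.

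\medskip

{\bf Proposition 4.2}. Let $W$ be normal and integral. Let $s$ be a non-zero section of a line bundle $L$, with zero scheme $D$ and cycle $[D]=\sum_am_a[D_a]$. Then
\begin{equation}
E(s)[W^{[p]}]\equiv\sum_am_a\,\tau^{\eps(W)-\eps(D_a)}\,[D_a^{[p]}]\quad{\rm in}\quad\bCh_{d(W)-p}(J(D)).
\end{equation}
Consequently, we have in $\Ch_*(D)[t^{\pm1}]$:
\[\Phi([D])=\big(\tau+c_1(L)^{p-1}\big)\;D\cdot\Phi(W).\]

{\bf Proof}. The second assertion follows from (5) and (6).

Let $Z$ be a subvariety of $D$ which is not a component. Then
\[d(Z)\le p\,(\delta(W)-2)<d(W)-p.\]
So, by Corollary 2.3(a), it suffices to prove (6) after replacing $W$ by an arbitrarily small affine neighbourhood $U$ of the generic point $\eta$ of one component. Since $W$ is normal, we may assume that $U$ is regular, that $L$ is trivial, and that $s=z^m$ for a function $z$ with good zero scheme $V$.

If $\eps(V)=\eps(U)$, we may also assume that $U$ is good, because the relevant ground fields in case (II) are perfect. Then (6) is Lemma 4.1.

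It remains to treat the case that $U$ is horizontal and $V$ lies over a closed point $b\in B$. Here $U$ need not be smooth over $B$ at $\eta$. We have to show that
\[E(z^m)[U^{[p]}]\equiv m\,\tau\,[J(V)].\]
Embed $U$ into an affine space over $B$ in such a way that $z$ is the first coordinate. After shrinking, $U$ is the zero scheme of a regular sequence $g=(g_1,\ldots,g_c)$ in an open subscheme $\tilde U$ of this affine space. We claim that
\begin{equation}
[U^{[p]}]\equiv E(g)[J(\tilde U)]\quad{\rm in}\quad\bCh_{d(U)}(J(U)).
\end{equation}
By Corollary 2.3(a), this may be checked on $J(U^\circ)$. There it holds because $J(U^\circ)$ is smooth over $B$ and has codimension $pc$.

Let $\tilde V\subseteq\tilde U$ be the zero scheme of the first coordinate. It is smooth over $B$. Using (7), the commutativity of localized top Chern classes, and Lemma 4.1 for $\tilde U$, we obtain
\[E(z^m)[U^{[p]}]\equiv E(g)\,E(z^m)[J(\tilde U)]\equiv m\,E(g)[J(\tilde V)].\]

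The local ring $\cO_{\tilde V,\eta}$ is regular of dimension $c$, and $g$ generates its maximal ideal. Let $\pi$ be a uniformizer at $b$. Since the fibre $\tilde V_b$ is regular, there is also a regular system of parameters of the form $(h_1,\ldots,h_{c-1},\pi)$. After shrinking again, the two systems differ by an invertible matrix on $\tilde V$. This matrix induces an equivariant isomorphism of the associated bundles on $J(\tilde V)$ which matches their sections. So we may replace $E(g)$ by $E(\pi)E(h)$.

The zero scheme $V'$ of $h$ is flat over $B$ at $\eta$ and has the smooth fibre $V$. We may therefore assume that it is smooth over $B$. Then $E(h)[J(\tilde V)]=[J(V')]$. Finally, $\pi$ comes from the base, so the associated section of $\cO\oplus(\cO\otimes\rho)$ on $J(V')$ is $(\pi,0)$. Hence
\[E(\pi)[J(V')]=\tau\,[J(V')_b]=\tau\,[J(V)].\]
This proves Proposition 4.2.

\bigskip

\section*{\S 5 Proofs of the Theorems}

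We now deduce Theorems A, B and C. By (3), Proposition 4.2 says that
\begin{equation}
S[D]=\big(1+c_1(L)^{p-1}\big)\;D\cdot S[W]\quad{\rm in}\quad\Ch_*(D).
\end{equation}
By Proposition 3.2, applied to the normalization, this formula holds for every integral $W$.

\subsection*{1. Rational equivalence and push-forward}

Let $W$ be integral and $f\in k(W)^\times$. Let $W'\subseteq W\times\PP^1$ be the closure of the graph of $f$. On $W'$, the divisor of $f$ is $[D_0]-[D_\infty]$, where $D_0$ and $D_\infty$ are the zero schemes of two non-zero sections of the same line bundle $L$. By (8), both $S[D_0]$ and $S[D_\infty]$ are equal to
\[(c_1(L)+c_1(L)^p)\cdot S[W']\quad{\rm in}\quad\Ch_*(W').\]
Pushing forward to $W$ by Proposition 3.2, we obtain $S({\rm div}(f))=0$. So $S$ is well defined on Chow groups modulo $p$. Property (a) is Proposition 3.2.

\subsection*{2. Chern classes}

By (a) and the projection formula, it suffices to prove (c) for $\alpha=[W]$, and we may replace $W$ by a blow-up. So we may assume that $L=\cO(D_1-D_2)$ with effective Cartier divisors $D_1$ and $D_2$. Now (c) follows from (8), because $x\mapsto x+x^p$ is additive.

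Let $D$ be an effective Cartier divisor on any scheme $X$. Then
\begin{equation}
S(D\cdot\alpha)=w(\cO(D))\;D\cdot S(\alpha)\quad{\rm in}\quad\Ch_*(D)
\end{equation}
for all $\alpha\in\Ch_*(X)$. Indeed, this is (8) for subvarieties not contained in $D$, and it is (c) for the others.

\subsection*{3. Pull-back}

Let $f:X'\ra X$ be smooth of relative dimension $r$. Let $Z\subseteq X$ be a subvariety, and let $Z_a$ be the components of $f^{-1}(Z)$. Then
\[J(f)^*[Z^{[p]}]\equiv\sum_a[Z_a^{[p]}]\quad{\rm in}\quad\bCh_*(J(f^{-1}(Z))).\]
This follows from Corollary 2.3(a), applied to the components of $f^{-1}(Z^\circ)$.

The scheme $J(f)^{-1}(X)$ is smooth over $X$. Its fixed scheme $X'$ is regularly immersed with normal bundle $T_f\otimes\rho$. Writing classes on $J(X)$ as push-forwards from $X$ and using (2), we get
\[\loc\circ J(f)^*=e(T_f\otimes\rho)^{-1}\cdot f^*\circ\loc.\]
Together with (1), this proves (b) for smooth $f$.

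Now let $f:X'\ra X$ be a regular closed immersion with normal bundle $\nu:N\ra X'$. In the deformation to the normal cone, $N$ is a principal Cartier divisor with complement $X\times{\mathbb G}_m$. We have $\nu^*f^*\alpha=N\cdot\bar\alpha$, where $\bar\alpha$ is any extension of the pull-back of $\alpha$ to $X\times{\mathbb G}_m$. By the smooth case, $S(\bar\alpha)$ is such an extension for $S(\alpha)$. So (9) gives
\[S(\nu^*f^*\alpha)=\nu^*f^*S(\alpha).\]
By the smooth case again, the left side is $\nu^*\big(w(-N)\cdot S(f^*\alpha)\big)$. Since $\nu^*$ is bijective, (b) follows.

\subsection*{4. Fundamental classes}

The last assertion of Theorem B is formula (4). Property (d) in Theorem A follows from (4) and (b), by choosing a regular closed immersion of $X$ into an open subscheme of a projective space over $B$. This completes the proofs of Theorems A and B.

Theorem C is obtained by applying (a) to the class $[X]$.

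\medskip

{\bf Remark 5.1}. Let $X$ be good, and define cohomological operations by $\sum_iP^i:=w(T_X)\cdot S$. Then $P^i$ vanishes on classes of codimension $c<i$. Indeed, let $Z$ be a subvariety of codimension $c$. By (1), (2) and (3), the pull-back of $[Z^{[p]}]$ from $J(X)$ to $X$ equals
\[\sum_iP^i[Z]\;\tau^{c-i+\eps(Z)-\eps(X)}.\]
This element is a polynomial in $t$, and $\eps(Z)\le\eps(X)$.

\medskip

{\bf Example 5.2}. Let $f:X\ra B$ be flat and projective, with $X$ regular and integral of dimension $i(p-1)$. Then Theorem C says that
\[f_*\big(w_i(-T_{X/B})\cdot[X]\big)=0\quad{\rm in}\quad{\rm Pic}(B)/p.\]
For $p=2$ and $i=1$, this is the classical fact that the discriminant of an extension of Dedekind domains is a square in the class group. For $p=3$ and $i=1$, it says that $f_*(c_1^2+c_2)$ is divisible by $3$ for a regular arithmetic surface, as predicted by Noether's formula.

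\bigskip

\begin{thebibliography}{EKM}

\bibitem[AE]{AE} T.\ Annala and E.\ Elmanto, Motivic Steenrod operations at the characteristic via infinite ramification, preprint (2025).

\bibitem[BH]{BH} T.\ Bachmann and M.\ J.\ Hopkins, Motivic Eilenberg--Mac Lane spaces at the characteristic, arXiv:2611.02320.

\bibitem[Br]{Br} P.\ Brosnan, Steenrod operations in Chow theory, Trans.\ Amer.\ Math.\ Soc.\ 355 (2003), 1869--1903.

\bibitem[CGP]{CGP} B.\ Conrad, O.\ Gabber and G.\ Prasad, Pseudo-reductive groups, 2nd ed., Cambridge University Press, 2015.

\bibitem[EG]{EG} D.\ Edidin and W.\ Graham, Equivariant intersection theory, Invent.\ Math.\ 131 (1998), 595--634.

\bibitem[EKM]{EKM} R.\ Elman, N.\ Karpenko and A.\ Merkurjev, The algebraic and geometric theory of quadratic forms, Amer.\ Math.\ Soc., 2008.

\bibitem[Fu]{Fu} W.\ Fulton, Intersection theory, 2nd ed., Springer, 1998.

\bibitem[Ha]{Ha} O.\ Haution, On the first Steenrod square for Chow groups, Amer.\ J.\ Math.\ 135 (2013), 53--63.

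\bibitem[KN]{KN} T.\ Kimura and H.\ Niitsuma, On Kunz's conjecture, J.\ Math.\ Soc.\ Japan 34 (1982), 371--378.

\bibitem[Ku]{Ku} E.\ Kunz, On Noetherian rings of characteristic $p$, Amer.\ J.\ Math.\ 98 (1976), 999--1013.

\bibitem[Pr]{Pr} E.\ Primozic, Motivic Steenrod operations in characteristic $p$, Forum Math.\ Sigma 8 (2020), e52.

\bibitem[St]{St} The Stacks Project, chapter ``Chow Homology and Chern Classes''.

\bibitem[Vo]{Vo} V.\ Voevodsky, Reduced power operations in motivic cohomology, Publ.\ Math.\ IH\'ES 98 (2003), 1--57.

\end{thebibliography}

\end{document}
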